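\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{innertheorem}{Theorem}
\newenvironment{maintheorem}[1]
    {\renewcommand\theinnertheorem{#1}\innertheorem}
    {\endinnertheorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Periodic Projective Metrics and Nearly Parallel Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez Paiva and Barbosa Gomes proved that a $C^2$ Finsler metric with straight geodesics on a compact Euclidean space form differs from a flat metric by a closed $1$-form. We give a short proof that uses only calculus and treats all dimensions at once: the Hessian of the metric in the velocities is constant along lines, and any two points lie on nearly parallel lines that meet. A separate argument extends the theorem to $C^1$ metrics.
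\end{abstract}

\maketitle

\section{Introduction}

The periodic case of Hilbert's fourth problem is {\sl to find the metrics on $\R^n$, symmetric or not, that have straight lines as geodesics and a crystallographic group of symmetries.} Norms are solutions, and adding a term $f(y)-f(x)$ to a distance does not change its geodesics. \'Alvarez Paiva and Barbosa Gomes~\cite{AB} proved that among $C^2$ Finsler metrics nothing else occurs. We assume throughout that $n\ge 2$. This is implicit in~\cite{AB}, since the metric $(2+\sin 2\pi x)|v|$ is a counterexample on the line.

\begin{maintheorem}{I}\label{metric}
Let $F$ be a $C^2$ Finsler metric on $\R^n$, not necessarily reversible, whose geodesics are straight lines. If its distance function $d$ is invariant under a Euclidean crystallographic group, then
$$
d(x,y)=\|y-x\|+f(y)-f(x)\qquad (x,y\in\R^n)
$$
for some possibly asymmetric norm $\|\cdot\|$ and some function $f$.
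\end{maintheorem}

They also state the result for space forms, and for integrands that need be neither positive nor convex.

\begin{maintheorem}{I${}^\prime$}\label{spaceform}
On a compact flat Riemannian manifold $(M,g)$, every $C^2$ Finsler metric with the same unparametrized geodesics as $g$ is a flat Finsler metric plus a closed $1$-form.
\end{maintheorem}

\begin{maintheorem}{I${}^{\prime\prime}$}\label{density}
Let $L(x,v)$ be continuous on $\R^n\times\R^n$, of class $C^2$ where $v\ne0$, positively homogeneous of degree one in $v$, and $\Z^n$-periodic in $x$. If it satisfies Hamel's equations
$$
L_{x_iv_j}=L_{x_jv_i}\qquad(1\le i,j\le n,\ v\neq 0),
$$
then $L(x,v)=L(0,v)+df_x(v)$ for some $C^3$ function $f$ on $\R^n$.
\end{maintheorem}

The purpose of this note is to give a simpler proof of these theorems. The idea is to compare the Hessian $L_{vv}$ at two points by joining both of them to a distant third point. The Hessian is constant along each of the two lines. Where the lines meet their directions are almost equal, so the two values are almost equal. Periodicity serves only to make this last estimate uniform.

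Section~\ref{background} fixes the terminology and compares this argument with earlier work. The proof consists of the two lemmas of Section~\ref{hessian} and Theorem~\ref{main} in Section~\ref{applications}, where the three statements above are deduced. Section~\ref{remarks}, which is not needed for the proof, discusses weaker hypotheses.

\section{Background on projective metrics}\label{background}

\begin{definition}
A {\sl $C^k$ density} on $\R^n$ is a continuous function $L:\R^n\times\R^n\to\R$ that is $C^k$ where $v\ne0$ and satisfies $L(x,\lambda v)=\lambda L(x,v)$ for $\lambda>0$. It is {\sl projective} if straight lines solve its Euler--Lagrange equations:
\begin{equation}\label{EL}
\frac{d}{dt}L_v(x+tv,v)=L_x(x+tv,v)\qquad(v\ne0).
\end{equation}
It is {\sl invariant} under an affine map $\gamma(x)=Ax+b$ if $L(\gamma x,Av)=L(x,v)$.
\end{definition}

Here $L_x$ and $L_v$ are the partial gradients. For a $C^2$ density we write
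$$
H(x,v):=L_{vv}(x,v)\qquad(v\neq 0)
$$
for the Hessian in the velocities. This symmetric matrix is continuous in $(x,v)$ and homogeneous of degree $-1$ in $v$.

A {\sl $C^2$ Finsler metric} is a $C^2$ density $F$ such that, for $v\ne0$, the value $F(x,v)$ is positive and $H(x,v)$ is positive semidefinite with kernel $\R v$. The distance $d(x,y)$ is the infimum of $\int F(c,\dot c)\,dt$ over curves $c$ from $x$ to $y$. Geodesics, in any regular parametrization, are extremals of this integral, so a Finsler metric whose geodesics are straight lines is a projective density.

The study of such metrics begins with Hamel~\cite{Hamel}; see~\cite{Papadopoulos} for its history. The only earlier proof of Theorem~\ref{metric} known to us is that of~\cite{AB}. It first settles the planar case, by pushing the Hilbert $2$-form down to the space of oriented lines and applying Diophantine approximation there. In higher dimensions, Bieberbach's theorem provides a dense family of periodic $2$-planes. These are assembled by means of Groemer's theorem on projections of convex bodies~\cite{Groemer}, convex duality, a limiting argument, and induction on the dimension. Densities are then reduced to Finsler metrics. None of these tools is used in our proof.

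From~\cite{AB} we keep the goal of showing that $H$ does not depend on $x$, and the way of concluding from this (Lemma~\ref{integration}). Lemma~\ref{lines} is also known. It is the coordinate form of the invariance of the Hilbert $2$-form used in~\cite{AB}. For smooth integrands it is one of the Helmholtz conditions of Crampin, Mestdag, and Saunders~\cite[Section~4]{CMS}, and it appears in recent work of Li, Liu, and Zhang~\cite{LLZ}. We derive it from Hamilton's classical formulas for the derivatives of the action, which avoids third derivatives. Our contribution is the passage from the first lemma to the second in Theorem~\ref{main}. Its use of uniform continuity is reminiscent of Hopf's argument in ergodic theory.

\section{The Hessian of a projective density}\label{hessian}

In this section $L$ is any projective $C^2$ density on $\R^n$.

\begin{lemma}\label{lines}
$H(x+tv,v)=H(x,v)$ for all $x\in\R^n$, $v\ne0$, and $t>0$.
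\end{lemma}

\begin{proof}
The integral of $L$ over the segment from $x$ to $y$,
$$
S(x,y):=\int_0^1L\bigl(x+s(y-x),\,y-x\bigr)\,ds,
$$
is a $C^2$ function on $\{x\ne y\}$. Differentiating under the integral sign and using~\eqref{EL}, we get
\begin{align*}
S_y&=\int_0^1(sL_x+L_v)\,ds=\int_0^1\frac{d}{ds}(sL_v)\,ds=L_v(y,y-x),\\
S_x&=\int_0^1\bigl((1-s)L_x-L_v\bigr)\,ds=\int_0^1\frac{d}{ds}\bigl((1-s)L_v\bigr)\,ds=-L_v(x,y-x).
\end{align*}
Differentiate the first identity in $x$ and the second in $y$. The mixed partial derivatives of $S$ agree, so $H(y,y-x)=H(x,y-x)$. Now put $y=x+tv$ and use the homogeneity of $H$.
\end{proof}

\begin{lemma}\label{integration}
If $H(x,v)$ does not depend on $x$, then $L(x,v)=L(0,v)+df_x(v)$ for some $C^3$ function $f$.
\end{lemma}

\begin{proof}
Since $\R^n\setminus\{0\}$ is connected, $\beta(x):=L_v(x,v)-L_v(0,v)$ does not depend on $v$. By Euler's identity,
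$$
L(x,v)=L(0,v)+\beta(x)\cdot v,
$$
and in particular $\beta$ is $C^2$. Equation~\eqref{EL} now reads $\sum_jv_j\,\partial_j\beta_i=\sum_jv_j\,\partial_i\beta_j$ for all $i$ and $v$. Hence the form $\sum_i\beta_i\,dx_i$ is closed, and so it is the differential of a $C^3$ function.
\end{proof}

\section{Main theorem and applications}\label{applications}

Call a group of Euclidean isometries {\sl cocompact} if some compact set meets all of its orbits. Crystallographic groups are cocompact by definition.

\begin{theorem}\label{main}
If a projective $C^2$ density $L$ on $\R^n$ is invariant under a cocompact group $\Gamma$ of Euclidean isometries, then $L(x,v)=L(0,v)+df_x(v)$ for some $C^3$ function $f$.
\end{theorem}

\begin{proof}
Fix $x$ and $v\ne0$. For large $t$ put $w:=v+x/t$, so that the rays from $x$ and from $0$ with directions $v$ and $w$ meet at the point $z:=x+tv=tw$. Lemma~\ref{lines}, applied to each ray, gives
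\begin{equation}\label{key}
H(x,v)-H(0,w)=H(z,v)-H(z,w).
\end{equation}

Let $K$ be a compact set meeting all orbits. Choose $\gamma\in\Gamma$, with linear part $A\in O(n)$, such that $\gamma z\in K$. Invariance gives $H(z,u)=A^{T}H(\gamma z,Au)A$, so the right side of~\eqref{key} has the same operator norm as
$$
H(\gamma z,Av)-H(\gamma z,Aw).
$$
This tends to zero as $t\to\infty$, because $|Av-Aw|=|x|/t$ and $H$ is uniformly continuous on the compact set $K\times\{u:|v|/2\le|u|\le2|v|\}$. The left side of~\eqref{key} tends to $H(x,v)-H(0,v)$. Thus $H(x,v)=H(0,v)$, and Lemma~\ref{integration} applies.
\end{proof}

It remains to match this statement with those of the introduction.

\begin{proof}[Proof of Theorem~\ref{metric}]
Since $F(x,v)=\lim_{t\downarrow0}d(x,x+tv)/t$, the metric $F$ is invariant under the group. By Theorem~\ref{main}, $F(x,v)=\|v\|+df_x(v)$, where $\|v\|:=F(0,v)$. A curve $c$ from $x$ to $y$ therefore has length
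$$
\int\|\dot c\|\,dt+f(y)-f(x)\ \ge\ \|y-x\|+f(y)-f(x),
$$
with equality for the segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spaceform}]
We may assume that $M$ is connected, so that $M=\R^n/\Gamma$ with $\Gamma$ cocompact. By Theorem~\ref{main} the lifted metric is $F(x,v)=N(v)+df_x(v)$ with $N=F(0,\cdot)$. We must arrange that both terms descend to $M$.

The norm $N$ is the support function of a convex body $B$. Transferring a linear function from $N$ to $df$ translates $B$, so we may assume that the centroid of $B$ is the origin. The new $N$ is still a Finsler metric, since the centroid is an interior point and the Hessian has not changed. If $\gamma\in\Gamma$ has linear part $A$, the identity $F(\gamma 0,Av)=F(0,v)$ shows that $N(Av)-N(v)$ is linear in $v$. Hence $A^TB$ is a translate of $B$ with the same centroid, and so it equals $B$. Thus $N$ is $\Gamma$-invariant, and so is $df=F-N$.
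\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Hamel's equations and Euler's identity for $L_{x_i}$ give
$$
\sum_jv_jL_{x_jv_i}=\sum_jv_jL_{x_iv_j}=L_{x_i},
$$
which is~\eqref{EL}. Apply Theorem~\ref{main} with $\Gamma=\Z^n$.
\end{proof}

The two lemmas also give Theorem~II of~\cite{AB}, without passing through the periodic case.

\begin{corollary}
Let $F_1$ and $F_2$ be projective $C^2$ Finsler metrics on an open convex set $\mathcal O\subset\R^n$. If they coincide outside a compact subset of $\mathcal O$, then $F_1-F_2=df$ for some $C^3$ function $f$.
\end{corollary}

\begin{proof}
Extend $L=F_1-F_2$ by zero to $\R^n$, and place the origin outside the compact set, so that $L(0,\cdot)=0$. Every ray leaves that set, so $H=0$ by Lemma~\ref{lines}. Now apply Lemma~\ref{integration}.
\end{proof}

\section{Remarks}\label{remarks}

\subsection{Metrics without symmetry}
In the proof of Theorem~\ref{main} the group was used only to show that
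$$
\sup_{z\in\R^n}\|H(z,v)-H(z,w)\|\longrightarrow0\quad\text{as }w\to v\ne0 .
$$
The conclusion therefore holds for every projective $C^2$ density with this property. For instance, it holds for every projective $C^3$ density whose third derivatives in $v$ are bounded on $\R^n\times S^{n-1}$.

\subsection{The $C^1$ case}
Busemann~\cite[p.~221]{Busemann} gave a continuous periodic metric with straight geodesics that is not of the form in Theorem~\ref{metric}, and the authors of~\cite{AB} expected $C^1$ examples to exist as well. If $C^1$ is understood as in Section~\ref{background}, there are none. At this regularity, lines that locally minimize length still satisfy~\eqref{EL}, by the lemma of du Bois-Reymond. The Hessian is no longer available, so we use Fourier coefficients instead.

\begin{proposition}
A $\Z^n$-periodic projective $C^1$ density has the form $L(x,v)=L_0(v)+df_x(v)$, where $L_0$ is the average of $L$ over the torus and $f$ is $C^2$.
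\end{proposition}

\begin{proof}
For $m\in\Z^n$ let $L_m(v):=\int_{[0,1]^n}L(x,v)e^{-2\pi i\,m\cdot x}\,dx$, which is $C^1$ for $v\neq0$. Taking Fourier coefficients in~\eqref{EL} gives
$$
(m\cdot v)\,\nabla L_m(v)=L_m(v)\,m .
$$
If $m\ne0$, this says that $L_m(v)/(m\cdot v)$ is constant on each of the two half-spaces where $m\cdot v\ne0$. The two constants agree, because $\nabla L_m$ is continuous at the nonzero points of $m^\perp$. Thus $L_m(v)=c_m\,m\cdot v$ for some $c_m\in\mathbb C$.

Put $\beta_j(x):=L(x,e_j)-L_0(e_j)$. The continuous functions $L(x,v)-L_0(v)$ and $\beta(x)\cdot v$ have the same Fourier coefficients, so they are equal. For the same reason $\partial_j\beta_k=\partial_k\beta_j$. Hence $\sum_j\beta_j\,dx_j=df$ with $f$ of class $C^2$.
\end{proof}

By Bieberbach's first theorem, a crystallographic group contains $n$ independent translations. Since an average of norms is a norm, the proposition shows, after a linear change of coordinates, that Theorem~\ref{metric} remains true for $C^1$ Finsler metrics.

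\end{document}
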